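\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Cs}{\mathbf{C}^{*}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\KH}{\mathbf{KH}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mono}{\hookrightarrow}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
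\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\Ball}{Ball}

\title{A characterisation of the category of $\mathrm{C}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the category $\Cs$ of unital, not necessarily commutative, $\mathrm{C}^*$-algebras by properties which involve no scalars, norm, involution or topology. The setting is that of a \emph{category with conjugation}, an exact category whose objects have underlying groups acting on them by inner automorphisms. We prove: \emph{Up to equivalence, $\Cs$ is the only non-trivial category with conjugation which has the Higman--Neumann--Neumann property, has enough finite objects, and satisfies the Nullstellensatz}. The category of groups meets every hypothesis but the last.
\end{abstract}

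%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A few of the basic categories of mathematics are known to be determined by their abstract properties. Lawvere showed this for sets~\cite{Lawvere}, and Heunen and Kornell for Hilbert spaces, regarded as a dagger monoidal category~\cite{HK}. The category $\KH$ of compact Hausdorff spaces was axiomatised by Richter~\cite{Richter}, and later by Marra and Reggio~\cite{MR}, who identified it as the non-trivial well-pointed filtral pretopos with copowers of its terminal object. See~\cite{BKRT} for a point-free development. Through Gelfand--Naimark duality, the results on $\KH$ characterise the category of \emph{commutative} unital $\mathrm{C}^*$-algebras.

The category $\Cs$ of all unital $\mathrm{C}^*$-algebras and unital $*$-homomorphisms, whose dual serves as the category of non-commutative compact Hausdorff spaces, is not accessible to the same methods. Its dual is not a pretopos, and many of its objects have no points. It is known that $\Cs$ is monadic over $\Set$, and its equational theory has been studied~\cite{VanOsdol,PR}. There are also characterisations of individual $\mathrm{C}^*$-algebras by convexity and order, such as~\cite{AS,Tiersma}. These works take the real or complex numbers as given. We know of no published characterisation of $\Cs$ as an abstract category.

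Theorem~\ref{t:main} supplies one. Its starting point is that the algebra $C(\T)$ of functions on the circle is a generator of $\Cs$ which represents a group-valued functor, the unitary group. Consider then a non-trivial, complete and cocomplete exact category in which monomorphisms are regular and closed under filtered colimits. Suppose it has a generator $Z$ such that $U=\Hom(Z,-)$ takes values in groups, and that:
\begin{itemize}
\item inner automorphisms of the group $UA$ come from automorphisms of the object $A$;
\item any two parallel monomorphisms become conjugate in an extension of their codomain;
\item the copowers of $Z$ are residually finite, where an object is called \emph{finite} if it coincides with its ultrapowers;
\item if $UA$ is abelian, then $A$ embeds in a power of the initial object.
\end{itemize}
We prove that the category is equivalent to $\Cs$, and that $U$ is the unitary group functor.

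With the exception of the last one, these conditions hold for groups, where $Z=\mathbb{Z}$. The last one is well-pointedness of the dual category, imposed on its commutative part only. Nothing is assumed about that part beyond this: its pretopos structure and its filtrality are consequences of the theorem.

Let us indicate where the analysis comes from. The initial object $I$ turns out to be finite, so that $UI$ is a compact abelian group. The conjugacy condition makes this group divisible, and a Weyl reflection in a non-commutative finite object then forces it to be a circle. Thus non-commutativity is what produces the complex numbers. The condition on filtered colimits gives uniform continuity of all operations, and regularity of monomorphisms gives metric completeness. Addition is obtained from the group law by the Lie--Trotter formula. Finally, conjugation is used to show that there are no operations other than those of $\mathrm{C}^*$-algebras.

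\medskip
Section~\ref{s:conjugation} introduces the axioms and checks them in $\Cs$. In Section~\ref{s:topological} we represent commutative objects by functions on compact Hausdorff spaces. Section~\ref{s:circle} identifies the circle and builds a functional calculus. In Section~\ref{s:linear} we associate a $\mathrm{C}^*$-algebra with every object, and in Section~\ref{s:main} we show that this gives an equivalence.

\medskip
The earlier work nearest to ours is that of Flori and Fritz~\cite{FF}, which builds on~\cite{BH}. They propose to describe a $\mathrm{C}^*$-algebra by its commutative subalgebras together with the conjugation action of its unitaries, and the idea of treating inner automorphisms as primitive is theirs. They start from commutative $\mathrm{C}^*$-algebras and axiomatise single objects, whereas we axiomatise the category and have to recover the commutative theory as well. Our theorem does not address their question on almost $\mathrm{C}^*$-algebras. Two other borrowings should be noted. Lemmas~\ref{l:prime} and~\ref{l:jonsson} adapt the term condition of commutator theory~\cite{FM} and J\'onsson's Lemma~\cite{Jonsson}. Proposition~\ref{p:approx} is a matrix variant of Hadwin's results on approximate double commutants and non-commutative continuous functions~\cite{Hadwin,HKM}, and its proof imitates quasicentral approximate units~\cite{Arveson}.

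\begin{notation}
Categories are locally small, and the Axiom of Choice is assumed. The initial object is denoted by $I$, and the copower of $Z$ by a set $X$ by $X\cdot Z$. A category is \emph{non-trivial} if it has a non-terminal object. All $\mathrm{C}^*$-algebras and $*$-homomorphisms are unital, and the zero algebra is allowed. For a $\mathrm{C}^*$-algebra $D$, we write $\Un D$ for its unitary group and $\Ball D$ for its set of self-adjoint elements of norm at most $1$. The algebra of complex $n\times n$ matrices is $M_n$, and $\mathrm{U}(n)=\Un M_n$.
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Categories with conjugation}\label{s:conjugation}

Exactness is meant in the sense of Barr: the category is regular, and its equivalence relations are kernel pairs. A general reference is~\cite{Borceux}. An object $Z$ is a \emph{generator} if $\Hom(Z,-)$ is faithful. A \emph{cogroup} structure on $Z$ is a lifting of $\Hom(Z,-)$ to the category of groups.

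\begin{definition}\label{d:conjugation}
A \emph{category with conjugation} is a category $\A$ with a cogroup generator $Z$ such that, writing $U=\Hom(Z,-)$:
\begin{enumerate}
\item $\A$ is complete, cocomplete and exact;
\item every monomorphism is regular, and the colimit of a componentwise monic natural transformation between filtered diagrams is monic;
\item for every object $A$ and every $g\in UA$, there is a morphism $\Ad_g\colon A\to A$ which induces the map $u\mapsto gug^{-1}$ on $UA$.
\end{enumerate}
An object $A$ is \emph{commutative} if the group $UA$ is abelian.
\end{definition}

Since $U$ is faithful, $\Ad_g$ is unique and invertible. For $h\colon A\to B$ and $u\in UA$ we put $h(u)=h\circ u$. A family $u=(u_x)_{x\in X}$ in $UA$ is the same as a morphism $u\colon X\cdot Z\to A$. Each $w\in U(X\cdot Z)$ therefore defines an $X$-ary operation
\[
w[u]=u\circ w\in UA,
\]
and morphisms preserve these operations. The subobject $\gen{\Sigma}$ \emph{generated} by $\Sigma\subseteq UA$ is the image of $\Sigma\cdot Z\to A$. A morphism out of $\gen\Sigma$ is determined by its values on $\Sigma$.

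\begin{lemma}\label{l:basic}
In a category with conjugation:
\begin{enumerate}
\item epimorphisms are regular and $U$ reflects isomorphisms;
\item subobjects $S,S'$ of an object satisfy $S\leq S'$ if, and only if, $US\subseteq US'$;
\item a morphism $h$ factors through an epimorphism $q$ with the same domain if, and only if, $\ker Uq\subseteq\ker Uh$;
\item reflexive relations are equivalence relations;
\item a set of pairwise commuting elements generates a commutative subobject. In particular $I$, $Z$ and all quotients of commutative objects are commutative.
\end{enumerate}
\end{lemma}
\begin{proof}
An epic regular monomorphism is invertible. Applying this to the image of an epimorphism shows that epimorphisms are regular. As the faithful functor $U$ reflects monomorphisms and epimorphisms, item~1 follows. For item~2 apply item~1 to $S\wedge S'\to S$. For item~3, note that $q$ is the coequaliser of its kernel pair, and that we can test with $U$ whether $h$ coequalises this pair. Item~4 follows from item~2, since $U$ preserves limits and a subgroup of $UA\times UA$ containing the diagonal is an equivalence relation.

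For item~5, let $C=\gen\Sigma$. If $s\in\Sigma$, the automorphism $\Ad_s$ of $C$ fixes $\Sigma$, and so is the identity. Hence $\Sigma$ is central in $UC$. But then $\Ad_g$ fixes $\Sigma$ for every $g\in UC$, so $UC$ is abelian.
\end{proof}

In particular, $A$ is terminal exactly when $UA$ is trivial. Given objects $(A_j)_{j\in J}$ and an ultrafilter $\omega$ on $J$, the \emph{ultraproduct} is the filtered colimit
\[
\prod\nolimits_\omega A_j=\operatorname*{colim}_{S\in\omega}\prod_{j\in S}A_j .
\]
When all $A_j$ equal $A$ we obtain the \emph{ultrapower} $A^\omega$. The diagonal $\delta_A\colon A\to A^\omega$ is natural in $A$. It is monic, being a filtered colimit of the monomorphisms $A\to A^S$. We call $A$ \emph{finite} if $\delta_A$ is invertible for every ultrafilter, and \emph{residually finite} if it is a subobject of a product of finite objects.

\begin{definition}\label{d:axioms}
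A category with conjugation
\begin{enumerate}
\item has the \emph{Higman--Neumann--Neumann (HNN) property} if, for all monomorphisms $f,f'\colon A\mono B$, there are $m\colon B\mono C$ and $g\in UC$ with $\Ad_g\circ m\circ f=m\circ f'$;
\item has \emph{enough finite objects} if every copower of $Z$ is residually finite;
\item satisfies the \emph{Nullstellensatz} if every commutative object is a subobject of a power of~$I$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:examples}
The following are categories with conjugation which have enough finite objects.
\begin{itemize}
\item Groups, with $Z=\mathbb{Z}$. Subgroups are equalisers by Schreier's theorem on amalgams, and free groups are residually finite. The HNN property is the theorem of~\cite{HNN}. The Nullstellensatz fails because the initial group is trivial.
\item Boolean algebras, where $UA$ is the set $A$ under symmetric difference. The Nullstellensatz is Stone's representation theorem. The HNN property fails because all conjugations are trivial.
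\item Commutative $\mathrm{C}^*$-algebras, with $Z=C(\T)$. Again the Nullstellensatz holds and the HNN property fails.
\end{itemize}
\end{example}

The copower $X\cdot C(\T)$ in $\Cs$ is the full $\mathrm{C}^*$-algebra $C^*(\mathbb{F}_X)$ of the free group on $X$. We shall use \emph{Choi's Theorem}: the finite-dimensional representations of $C^*(\mathbb{F}_X)$ are jointly faithful. See~\cite{Choi} and~\cite[Theorem~7.4.1]{BO}. The case of arbitrary $X$ follows from the finite one, as the subalgebras generated by finite subsets of $X$ are retracts with dense union.

\begin{proposition}\label{p:model}
With $Z=C(\T)$ and $U=\Un$, the category $\Cs$ is a non-trivial category with conjugation which has all three properties in Definition~\ref{d:axioms}.
\end{proposition}
\begin{proof}
Being monadic over $\Set$~\cite{VanOsdol,PR}, the category $\Cs$ is complete, cocomplete and exact. Its monomorphisms are the isometric $*$-homomorphisms, and its regular epimorphisms are the surjective ones. Filtered colimits are inductive limits, which preserve isometries. Unitaries span every $\mathrm{C}^*$-algebra and act on it by conjugation.

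That monomorphisms are regular is essentially in~\cite{Reid}. Let $A\subseteq B$ and $b\in B\setminus A$. Some bounded functional vanishes on $A$ but not at $b$, and it has the form $\langle\pi(-)\xi,\eta\rangle$ for a representation $\pi$ of $B$. The symmetry $s$ in the closure of $\pi(A)\xi$ commutes with $\pi(A)$ but not with $\pi(b)$. So $\pi$ and $\Ad_s\circ\pi$ agree on $A$ and differ at $b$. Taking the product over all $b$ exhibits $A$ as an equaliser.

Ultrapowers in $\Cs$ are the usual norm ultrapowers, so matrix algebras are finite, and there are enough finite objects by Choi's Theorem. The Nullstellensatz follows from the commutative Gelfand--Naimark theorem.

For the HNN property, let $f,f'\colon A\mono B$. Every representation of a subalgebra of $B$ is contained in the restriction of a representation of $B$~\cite[2.10.2]{Dixmier}. Starting from a faithful representation $\pi_0$ of $B$, we can thus choose $\pi_{k+1}$ so that $\pi_{k+1}f'$ contains $\pi_kf$ and $\pi_{k+1}f$ contains $\pi_kf'$. Put $\pi=\bigoplus_k\pi_k$. Each of $\pi f$ and $\pi f'$ contains the other, so they are unitarily equivalent by the Schr\"oder--Bernstein theorem for representations. Take $m=\pi$.
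\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The topological representation}\label{s:topological}

In this section we attach a compact Hausdorff space to each object, and determine the finite commutative objects. The HNN property is not yet needed.

\begin{assumption}\label{a:first}
From now on, $\A$ is a non-trivial category with conjugation which has enough finite objects and satisfies the Nullstellensatz. We write $K$ for the abelian group $UI$.
\end{assumption}

\begin{lemma}\label{l:simple}
The group $K$ is non-trivial, and $I\to A$ is monic for every non-terminal~$A$. The only subobjects of $I^2$ are the diagonal $\Delta$ and $I^2$.
\end{lemma}
\begin{proof}
Let $A$ be non-terminal and choose $u\neq1$ in $UA$. The commutative object $\gen u$ embeds in a power of $I$, so $K\neq1$ and there is a morphism $\gen u\to I$. Hence $I\to\gen u$ is split monic, and $I\to A$ is monic. A subobject of $I^2$ contains $\Delta$ because $I$ is initial. By Lemma~\ref{l:basic} and exactness it is the kernel pair of some $I\to Q$. It is $I^2$ if $Q$ is terminal, and $\Delta$ otherwise.
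\end{proof}

If $F$ is finite and $\omega$ is an ultrafilter on $J$, let $\ell_\omega$ be the composite $F^J\to F^\omega\cong F$. It is the only retraction of the diagonal $F\to F^J$ that factors through $F^S$ for all $S\in\omega$.

\begin{lemma}\label{l:compact}
Let $F$ be a finite object.
\begin{enumerate}
\item Each set $\Hom(A,F)$ has a compact Hausdorff topology in which $\lim_\omega h_j=\ell_\omega\circ(h_j)_{j\in J}$. It is functorial in $A$ and in the finite object $F$, and it makes $UF$ a compact group.
\item Every subobject of $F$ is finite.
\end{enumerate}
Moreover, $I$ is finite.
\end{lemma}
\begin{proof}
The uniqueness of $\ell_\omega$ shows that it is a projection when $\omega$ is principal, and that
\[
\ell_\omega\circ(\ell_{\omega_j})_{j\in J}=\ell_{\omega'},\qquad\text{where } \omega'=\{S\mid\{j\mid S\in\omega_j\}\in\omega\},
\]
for ultrafilters $\omega_j$ on a common set. These identities make $\Hom(A,F)$ an algebra for the ultrafilter monad, that is, a compact Hausdorff space~\cite[Section~1.5]{Manes}. Functoriality in $A$ is clear, and in $F$ it follows from the naturality of $\delta$. The continuous bijection $\Hom(Z+Z,F)\to UF\times UF$ is a homeomorphism, so the group operations are continuous.

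Let $m\colon S\mono F$ be the equaliser of $f,f'\colon F\to B$. The morphism $k=\delta_F^{-1}\circ m^\omega\colon S^\omega\to F$ is monic, and $\delta_Bfk=(fm)^\omega=(f'm)^\omega=\delta_Bf'k$. Since $\delta_B$ is monic, $k=mr$ for some monomorphism $r$. As $r\delta_S$ is the identity, $\delta_S$ is invertible.

Lastly, $I$ is a retract of $Z$, so $Z$ is not terminal. Since $Z$ is residually finite, there is a non-terminal finite object. It contains $I$ by Lemma~\ref{l:simple}.
\end{proof}

We thus have a functor
\[
\Spec=\Hom(-,I)\colon\A^{\mathrm{op}}\to\KH,
\]
with $\Spec Z=K$. If $Q$ is a quotient of $A$, we regard $\Spec Q$ as a closed subspace of $\Spec A$. Conversely, for $Y\subseteq\Spec A$, let $A\epi A_Y\mono I^Y$ be the image factorisation of the canonical morphism. The next two lemmas show that every closed subspace comes from a quotient.

\begin{lemma}\label{l:prime}
If $p_1\colon A\epi B_1$ and $p_2\colon A\epi B_2$ are jointly monic, then every $\chi\in\Spec A$ factors through $p_1$ or through $p_2$.
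\end{lemma}
\begin{proof}
Suppose not, and let $E_i$ be the kernel pair of $p_i$. The image of $\chi^2\colon E_i\to I^2$ is not $\Delta$, so by Lemma~\ref{l:simple} this morphism is a regular epimorphism. Let $D\mono A^4$ be the subobject of quadruples $(a,b,c,d)$ defined by the equations
\[
p_1(a)=p_1(b),\quad p_1(c)=p_1(d),\quad p_2(a)=p_2(c),\quad p_2(b)=p_2(d),
\]
and let $R\mono I^2\times I^2$ be its image under $\chi^4$. If $(a,b,c,d)\in UD$, then $ab^{-1}=cd^{-1}$, since both $p_i$ identify these elements. Thus $\chi(a)=\chi(b)$ exactly when $\chi(c)=\chi(d)$. It follows that
\begin{equation}\label{eq:term}
R\wedge(\Delta\times I^2)=R\wedge(I^2\times\Delta),
\end{equation}
because the two sides have the same pullback along $D\epi R$.

The morphism $E_1\to D$ given by $(a,b)\mapsto(a,b,a,b)$ shows that $R$ is a reflexive relation on $I^2$. Hence it is the kernel pair of some $I^2\epi Q$. The morphism $E_2\to D$ given by $(a,c)\mapsto(a,a,c,c)$ shows that $\Delta\times\Delta\leq R$. So the composite $I\to I^2\to Q$ has kernel pair $I^2$, and $Q$ is terminal by Lemma~\ref{l:simple}. Then $R=I^2\times I^2$, and~\eqref{eq:term} contradicts $K\neq1$.
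\end{proof}

\begin{lemma}\label{l:jonsson}
For every $Y\subseteq\Spec A$, the space $\Spec A_Y$ is the closure of $Y$.
\end{lemma}
\begin{proof}
It is a closed set containing $Y$. Let $\chi\in\Spec A_Y$. The sets $S\subseteq Y$ such that $\chi$ does not factor through $A_S$ form a proper ideal. Indeed, $\emptyset$ is such a set since the terminal object has no morphism to $I$, and closure under unions is Lemma~\ref{l:prime} applied to $A_{S\cup S'}\mono A_S\times A_{S'}$. Choose an ultrafilter $\omega$ on $Y$ disjoint from this ideal. Then $\chi$ factors through $L=\operatorname{colim}_{S\in\omega}A_S$. The induced morphism $L\to I^\omega\cong I$ is monic, and split epic as $I$ is initial. So $L$ is initial, and this is the only morphism $L\to I$. Therefore $\chi$ is the composite of $A\to I^Y$ with $\ell_\omega$, which is the limit of $\omega$ in $\Spec A$.
\end{proof}

For instance, $\Spec I^n$ consists of the $n$ projections. When $A$ is commutative, $A\to I^{\Spec A}$ is monic by the Nullstellensatz. We then view $UA$ as a group of continuous functions $\Spec A\to K$, setting $u(\chi)=\chi(u)$. The constant functions are the image of $K\to UA$.

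\begin{lemma}\label{l:patch}
Let $A$ be commutative, and let $Y_1,\dots,Y_n$ be closed sets covering $\Spec A$. A function $\Spec A\to K$ lies in $UA$ provided its restriction to each $Y_i$ lies in $U(A_{Y_i})$.
\end{lemma}
\begin{proof}
By induction we may take $n=2$. The pushout $Q$ of $A\epi A_{Y_1}$ and $A\epi A_{Y_2}$ is commutative, and $\Spec Q=Y_1\cap Y_2$. In an exact category whose reflexive relations are equivalence relations, the comparison morphism $A\to A_{Y_1}\times_QA_{Y_2}$ of such a pushout is a regular epimorphism~\cite[Theorem~5.7]{CKP}. Here it is also monic, hence invertible. The two restrictions agree on $\Spec Q$, so they define an element of $U(A_{Y_1}\times_QA_{Y_2})$.
\end{proof}

\begin{proposition}\label{p:finite-comm}
Every finite commutative object $C$ is isomorphic to $I^n$ for some $n\geq0$.
\end{proposition}
\begin{proof}
We first show that evaluation $\Spec C\times UC\to K$ is jointly continuous. Take $\chi_j\in\Spec C$ and $u_j\in UC$ for $j\in J$, and an ultrafilter $\omega$ on $J$. The morphism $\ell_\omega\circ\prod_j\chi_j\colon C^J\to I$ factors through $C^\omega$, so it equals $\chi\circ\ell_\omega$ for some $\chi\in\Spec C$. Composing with the diagonal gives $\chi=\lim_\omega\chi_j$. Evaluating at $(u_j)$ gives $\lim_\omega\chi_j(u_j)=\chi(\lim_\omega u_j)$, as required.

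Let $\gamma\colon K\to\T$ be a continuous character. As $UC$ is compact, the map $\gamma_*\colon\chi\mapsto\gamma\circ U\chi$ is continuous for the uniform metric on the characters of $UC$. Distinct characters are at distance at least $1$, so $\gamma_*$ is locally constant. Since the characters of $K$ separate its points, any $\chi\neq\chi'$ are separated by a clopen set $V\subseteq\Spec C$. Now fix $\gamma$ and $\lambda\in K$ with $\gamma(\lambda)\neq1$. The function equal to $\lambda$ on $V$ and to $1$ elsewhere lies in $UC$ by Lemma~\ref{l:patch}, whence $\gamma_*(\chi)\neq\gamma_*(\chi')$. So $\gamma_*$ is injective and locally constant, and $\Spec C$ is finite. By Lemma~\ref{l:patch} again, $U$ sends $C\mono I^{\Spec C}$ to a bijection.
\end{proof}

By Lemma~\ref{l:compact}, the topology of $UC\cong K^n$ is the product topology. An automorphism of $C$ permutes $\Spec C$, so it acts on $K^n$ by permuting the coordinates.

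%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The circle}\label{s:circle}

For Boolean algebras the group $K$ has two elements. We now show that the remaining axiom leaves the circle as the only possibility.

\begin{assumption}\label{a:second}
In addition to Assumption~\ref{a:first}, we henceforth suppose that $\A$ has the HNN property.
\end{assumption}

\begin{lemma}\label{l:divisible}
For every $n\geq2$ there are $I^n\mono B$ and $g\in UB$ such that conjugation by $g$ restricts to the cyclic shift of $K^n$. The group $K$ is connected.
\end{lemma}
\begin{proof}
For the first assertion, apply the HNN property to the identity and the cyclic shift of $I^n$. A compact abelian group is connected if it is divisible, so it remains to find an $n$th root of a given $\lambda\in K$.

The subobject $C=\gen{K^n\cup\{g^n\}}$ of $B$ is commutative and contains $I^n$. The automorphism $\Ad_g$ restricts to an automorphism $\alpha$ of $C$ which fixes $g^n$. The fibres of $\Spec C\to\Spec I^n$ are clopen sets $V_1,\dots,V_n$, permuted cyclically by $\Spec\alpha$. By Lemma~\ref{l:patch} there is $t\in UC$ which agrees with $\lambda g^{-n}$ on $V_1$ and equals $1$ elsewhere. Computing pointwise, we get $t\,\alpha(t)\cdots\alpha^{n-1}(t)=\lambda g^{-n}$. Hence, in $UB$,
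\[
(tg)^n=t\,\alpha(t)\cdots\alpha^{n-1}(t)\,g^n=\lambda.
\]
The commutative object $\gen{tg}$ is not terminal, because the monomorphism $I\to B$ factors through it. So there is $\chi\colon\gen{tg}\to I$, and $\chi(tg)^n=\lambda$.
\end{proof}

Let $F$ be finite, and let $M$ be a maximal abelian subgroup of $UF$. The subobject $\gen M$ is finite and commutative, and $U\gen M=M$ by maximality. If $g\in UF$ normalises $M$, then $\Ad_g$ restricts to an automorphism of $\gen M$. By Proposition~\ref{p:finite-comm} we conclude that
\begin{equation}\label{eq:torus}
M\cong K^n\text{ for some $n$, and the normaliser of $M$ acts by permuting coordinates.}
\end{equation}
Every element of $UF$ lies in such a subgroup, so $UF$ is connected.

\begin{proposition}\label{p:circle}
The topological group $K$ is isomorphic to $\T$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:divisible} some object is not commutative, so the two generators of $Z+Z$ do not commute. Since $Z+Z$ is residually finite, there is a finite $F$ such that $G=UF$ is not abelian. A compact connected group is a quotient of the product of an abelian group and a family of simply connected compact simple Lie groups by a totally disconnected central subgroup~\cite[Theorem~9.24]{HM}. Thus $G$ has a closed normal subgroup $S$ which is a connected Lie group with simple Lie algebra, and such that $G=SN$, where $N$ is the centraliser of $S$.

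Let $M\cong K^n$ be a maximal abelian subgroup of $G$. The group $G/N$ is the quotient of $S$ by its centre, and the image of $M$ in it is a torus. Hence $M\subseteq TN$ for a maximal torus $T$ of $S$. Then $T$ commutes with $M$, so $T\subseteq M$. Choose $g\in S$ which normalises $T$ and acts on it as the reflection in a root. If $m=tc\in M$, with $t\in T$ and $c\in N$, then
\[
gmg^{-1}m^{-1}=gtg^{-1}t^{-1}\in T.
\]
So $g$ normalises $M$, and the endomorphism $m\mapsto gmg^{-1}m^{-1}$ of $M$ has the same image as its restriction to $T$. That image is a circle, because $g$ acts on $T$ as a reflection.

On the other hand, $g$ permutes the coordinates of $K^n$ by~\eqref{eq:torus}, say with $r$ cycles. The image in question consists of the tuples whose product over each cycle is $1$, so it is isomorphic to $K^{n-r}$. Thus $K^{n-r}\cong\T$. The group $K$ is then a non-trivial Hausdorff quotient of $\T$, and every such quotient is isomorphic to $\T$.
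\end{proof}

We fix an identification $K=\T$. Then $UZ$ is a subgroup of $C(\T,\T)$. It contains the constants and the identity function $z$, which is the identity morphism of $Z$. For $u\in UA$, put
\[
\spc u=\Spec\gen u\subseteq\Spec Z=\T,\qquad |u|=\sup\{|\lambda-1|\mid\lambda\in\spc u\},
\]
where $\sup\emptyset=0$. The Nullstellensatz gives $\gen u=Z_{\spc u}$, so for all $f\in UZ$
\begin{equation}\label{eq:spectrum}
f[u]=1\iff f=1\text{ on }\spc u.
\end{equation}
In particular, $u=1$ exactly when $|u|=0$. For any morphism $h$ we have $\spc h(u)\subseteq\spc u$. If $(h_j)$ is a jointly monic family and $Y=\bigcup_j\spc h_j(u)$, then~\eqref{eq:spectrum} and Lemma~\ref{l:basic} show that $\gen u=Z_Y$. Hence, by Lemma~\ref{l:jonsson},
\begin{equation}\label{eq:joint}
\spc u=\overline{\textstyle\bigcup_j\spc h_j(u)}.
\end{equation}
For example, the spectrum of an element of $U(I^J)=\T^J$ is the closure of its range.

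\begin{lemma}\label{l:ultra}
An element $(u_j)$ of $U(\prod_jA_j)$ has trivial image in $U(\prod_\omega A_j)$ if, and only if, $\lim_\omega|u_j|=0$.
\end{lemma}
\begin{proof}
For $S\in\omega$, let $Y_S$ be the closure of $\bigcup_{j\in S}\spc u_j$. By~\eqref{eq:joint}, the image factorisation of $(u_j)_{j\in S}$ is $Z\epi Z_{Y_S}\mono\prod_{j\in S}A_j$. Filtered colimits preserve epimorphisms and monomorphisms, so the image $u$ of $(u_j)$ in the ultraproduct generates $\operatorname{colim}_SZ_{Y_S}$. Thus $\spc u=\bigcap_SY_S$. By compactness, this is contained in $\{1\}$ exactly when every neighbourhood of $1$ contains some~$Y_S$.
\end{proof}

\begin{lemma}\label{l:closed}
Let $S\mono A$ and $u\in UA$. If there is a sequence $u_k\in US$ with $|u_k^{-1}u|\to0$, then $u\in US$.
\end{lemma}
\begin{proof}
Write $S$ as the equaliser of $h,h'\colon A\to B$, and take a non-principal ultrafilter $\omega$ on $\mathbb{N}$. By Lemma~\ref{l:ultra}, the sequence $h(u_k)=h'(u_k)$ represents both $\delta_B(h(u))$ and $\delta_B(h'(u))$ in $U(B^\omega)$. Since $\delta_B$ is monic, $h(u)=h'(u)$.
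\end{proof}

\begin{proposition}\label{p:calculus}
$UZ=C(\T,\T)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:patch}, $UZ$ contains every continuous function which, on each arc of a finite subdivision of $\T$, has the form $\lambda z^k$ with $\lambda\in\T$ and $k\in\mathbb{Z}$. Such functions are uniformly dense. Indeed, given $f$ and an arc from $a$ to $b$ in a fine subdivision, go the short way from $f(a)$ to $f(b)$ with a sufficiently steep integer slope, and then stay constant until $b$. Now apply Lemma~\ref{l:closed} to $Z\mono I^{\T}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The linear representation}\label{s:linear}

Our next goal is a faithful functor $\A\to\Cs$. We construct it first on residually finite objects.

For a $\mathrm{C}^*$-algebra $D$, call a group homomorphism $\rho\colon UA\to\Un D$ a \emph{representation} of $A$ if it respects the functional calculus:
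\[
\rho(f[u])=f(\rho(u))\qquad\text{for all }f\in C(\T,\T)\text{ and }u\in UA.
\]
If $\rho$ is injective, then~\eqref{eq:spectrum} shows that $\rho(u)$ has spectrum $\spc u$. Consequently,
\begin{equation}\label{eq:isometry}
\|\rho(u)-\rho(v)\|=|u^{-1}v|.
\end{equation}

\begin{lemma}\label{l:matrix}
Every non-terminal finite object $F$ has an injective continuous representation $UF\to\mathrm{U}(d)$ for some $d$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:ultra}, no ultrafilter on $\{u\in UF\mid|u|\geq1\}$ converges to $1$. So $\{u\mid|u|<1\}$ is a neighbourhood of $1$. It contains no non-trivial subgroup, since $\lambda\in\spc u$ implies $\lambda^k\in\spc u^k$. A compact group without small subgroups is a Lie group, and therefore $UF$ is a compact connected Lie group. By~\eqref{eq:torus}, it has a maximal torus $\T^n=U(I^n)$, for some subobject $I^n\mono F$, and the Weyl group permutes the coordinate characters $\varepsilon_1,\dots,\varepsilon_n$.

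For every character $\varepsilon$ of a maximal torus there is an irreducible unitary representation of the group which has $\varepsilon$ as a weight, and whose weights all lie in the convex hull of the Weyl orbit of $\varepsilon$. This is the theorem of the highest weight~\cite[Chapter~VI]{BtD}. Let $\rho$ be the direct sum of these for $\varepsilon_1,\dots,\varepsilon_n$. The only integral points in the convex hull of the $\varepsilon_i$ are the $\varepsilon_i$ themselves. Hence, in a suitable basis, $\rho(t_1,\dots,t_n)$ is diagonal with entries $t_1,\dots,t_n$, each occurring at least once. So $\rho$ is injective on $\T^n$. It also respects the functional calculus there, as $f[t]=(f(t_1),\dots,f(t_n))$. Both properties extend to $UF$, because every element is conjugate into $\T^n$, and $f[gtg^{-1}]=gf[t]g^{-1}$ since $\Ad_g$ is a morphism.
\end{proof}

\begin{lemma}\label{l:trotter}
Let $D$ be a $\mathrm{C}^*$-algebra and $G$ a norm-closed subgroup of $\Un D$ whose linear span is dense in $D$. Suppose $f(u)\in G$ for all $u\in G$ and $f\in C(\T,\T)$. Then $e^{ia}\in G$ for every self-adjoint $a\in D$.
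\end{lemma}
\begin{proof}
Let $L$ be the set of self-adjoint $a$ with $e^{ita}\in G$ for all real $t$. By the norm-convergent formulas
\[
e^{x+y}=\lim_n(e^{x/n}e^{y/n})^n,\qquad e^{xy-yx}=\lim_n(e^{x/n}e^{y/n}e^{-x/n}e^{-y/n})^{n^2},
\]
$L$ is a closed real subspace, stable under $(a,b)\mapsto i(ab-ba)$. It contains $\varphi(u)$ for all $u\in G$ and continuous $\varphi\colon\T\to\mathbb{R}$. If $a\in L$ and $t>0$ is small, then $a^2=\varphi(e^{ita})$ for a suitable $\varphi$. So $L$ is stable under squares, and hence under $(a,b)\mapsto ab+ba$. Thus $L+iL$ is a $\mathrm{C}^*$-subalgebra. It contains $G$, because $L$ contains the real and imaginary parts of each $u\in G$. Therefore $L+iL=D$.
\end{proof}

For a residually finite $A$, consider the product $\iota\colon UA\to\prod_\rho M_{d(\rho)}$ of all representations $\rho\colon UA\to\mathrm{U}(d(\rho))$, the product being taken in $\Cs$. Let $\Phi A$ be the closed linear span of $\iota(UA)$. A morphism $A\to A'$ pulls representations back, and reindexing the products gives a $*$-homomorphism $\Phi A\to\Phi A'$. This makes $\Phi$ a functor and $\iota$ natural.

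\begin{lemma}\label{l:rf}
Let $A$ be residually finite.
\begin{enumerate}
\item The map $\iota$ is injective, and its image contains $e^{ia}$ for every self-adjoint $a\in\Phi A$.
\item If $A$ is finite, then $\Phi A$ is finite-dimensional and $\iota(UA)=\Un\Phi A$.
\item If $A$ is commutative, then $\Phi A\cong C(\Spec A)$ and $UA=C(\Spec A,\T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $A$ in a product $\prod_jF_j$ of non-terminal finite objects. Lemma~\ref{l:matrix} shows that $\iota$ is injective. By that lemma, \eqref{eq:joint} and~\eqref{eq:isometry}, the formula $|u^{-1}v|$ defines on $\prod_jUF_j$ the supremum metric of a product of compact matrix groups, which is complete. The subgroup $UA$ is closed by Lemma~\ref{l:closed}. Applying~\eqref{eq:isometry} to $\iota$, we see that $\iota(UA)$ is complete, hence closed. Item~1 now follows from Lemma~\ref{l:trotter}.

Consequently, a $*$-homomorphism out of $\Phi A$ which is injective on $\iota(UA)$ is injective: a self-adjoint $a$ in its kernel satisfies $e^{ita}=1$ for all $t$. For finite non-terminal $A$, apply this to the projection given by Lemma~\ref{l:matrix}. Item~2 follows, as every unitary of a finite-dimensional algebra is an exponential. (For terminal $A$ we have $\Phi A=0$.)

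For commutative $A$, the points of $\Spec A$ are one-dimensional representations. They give a $*$-homomorphism $\Phi A\to C(\Spec A)$. It is injective by the preceding observation, and surjective by the Stone--Weierstrass theorem. So $UA$ contains all continuous functions $\Spec A\to\T$ that have a continuous logarithm. The same holds for each $A_Y$, since all commutative objects are residually finite. Any continuous $u\colon\Spec A\to\T$ has a logarithm on the preimage of a closed half-circle, so $u\in UA$ by Lemma~\ref{l:patch}.
\end{proof}

To extend $\Phi$ we use the following criterion~\cite[Theorem~4.4.5]{Borceux}: if an exact category has a regular projective regular generator $P$ with all copowers, then $\Hom(P,-)$ is monadic. In $\Cs$ self-adjoint contractions lift along surjections, so the criterion applies to $C[-1,1]$ and shows that $\Ball\colon\Cs\to\Set$ is monadic. Unitaries need not lift, and this is why we now replace $Z$.

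Let $Y=\{e^{it}\mid -1\leq t\leq1\}$ and $P=Z_Y$. Morphisms $P\to A$ correspond to the $u\in UA$ with $\spc u\subseteq Y$. For residually finite $A$, the assignment $u\mapsto-i\log\iota(u)$ is, by Lemma~\ref{l:rf}, a natural bijection
\begin{equation}\label{eq:ball}
\Hom(P,A)\cong\Ball\Phi A.
\end{equation}
Note that $\Phi P\cong C[-1,1]$, with the identity of $P$ corresponding to the coordinate function.

\begin{lemma}\label{l:projective}
The object $P$ is a retract of $Z$, and $\Hom(P,-)\colon\A\to\Set$ is monadic.
\end{lemma}
\begin{proof}
A continuous retraction of $\T$ onto $Y$ is an element of $UZ$ with spectrum $Y$ which agrees with $z$ on $Y$. It defines a section of $Z\epi P$.

The functions $e^{i\operatorname{Re}z}$ and $e^{i\operatorname{Im}z}$ define a morphism $P+P\to Z$. Let $S$ be its image. The map $\T=\Spec Z\to\Spec S$ is injective because these functions separate points. It is surjective by Lemma~\ref{l:jonsson}, as its image is closed and jointly monic on $S$. By Lemma~\ref{l:rf} we get $US=UZ$. So $P+P\to Z$ is epic and $P$ is a generator. It is a regular generator since epimorphisms are regular.

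It remains to lift a given $x\colon P\to A$ along a given $B\epi A$. Factor $x$ as $P\epi C\mono A$, and choose $X\cdot Z\epi B\times_AC$. The composite $e\colon X\cdot Z\to C$ is an epimorphism, and $C$ is commutative. Hence the image of $\Phi e\colon\Phi(X\cdot Z)\to C(\Spec C)$ separates points, and $\Phi e$ is onto by the Stone--Weierstrass theorem. By~\eqref{eq:ball}, the morphism $P\to C$ lifts to $X\cdot Z$. Composing with $X\cdot Z\to B$ gives a lifting of~$x$.
\end{proof}

\begin{theorem}\label{t:linear}
The functor $\Phi$ extends to a faithful functor $\Phi\colon\A\to\Cs$ which preserves limits and regular epimorphisms, and $\iota$ extends to a natural injective homomorphism $UA\to\Un\Phi A$ whose image contains $e^{ia}$ for every self-adjoint $a$. If the canonical map $C^*(\mathbb{F}_X)\to\Phi(X\cdot Z)$ is invertible for every set $X$, then $\Phi$ is an equivalence.
\end{theorem}
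\begin{proof}
Each $X\cdot P$ is a retract of $X\cdot Z$, so it is residually finite. Let $\kappa_X\colon X\cdot\Phi P\to\Phi(X\cdot P)$ be the comparison morphism. Through~\eqref{eq:ball} it gives a function
\[
\Ball(X\cdot C[-1,1])\to\Hom(P,X\cdot P).
\]
These functions preserve generators. They also commute with substitution, because a $*$-homomorphism out of $X\cdot C[-1,1]$ is determined by its values on the generators. They therefore form a morphism from the monad of $\Ball$ to that of $\Hom(P,-)$. Both functors being monadic, we obtain a functor $\A\to\Cs$ over $\Set$.

If $A$ is residually finite and $X=\Hom(P,A)$, the algebra structure which this functor puts on $X$ is induced by $X\cdot\Phi P\to\Phi(X\cdot P)\to\Phi A$. This is the structure of $\Ball\Phi A$. So the new functor extends $\Phi$ up to natural isomorphism, and~\eqref{eq:ball} now holds for all $A$. It follows that $\Phi$ is faithful and preserves limits. It preserves regular epimorphisms because $P$ is projective.

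Identify $\Phi Z$ with $C(\T)$, and for $u\colon Z\to A$ put $\iota(u)=(\Phi u)(z)$. This is natural and agrees with the earlier definition. It is injective because $\Phi$ is faithful and $z$ generates $C(\T)$. Any pair in $UA$ is the image of a pair in $U(Z+Z)$, so $\iota$ is a homomorphism. Any $a\in\Ball\Phi A$ is the image of an element of $\Ball\Phi P$ under a morphism $P\to A$, so $e^{ia}\in\iota(UA)$ by Lemma~\ref{l:rf}. Taking powers covers all self-adjoint~$a$.

Finally, $\kappa_X$ is a retract of the comparison morphism $C^*(\mathbb{F}_X)=X\cdot\Phi Z\to\Phi(X\cdot Z)$. If the latter is always invertible, then so is the morphism of monads, and $\Phi$ is an equivalence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main result}\label{s:main}

We can now state the characterisation. Its proof occupies this section.

\begin{theorem}\label{t:main}
Up to equivalence, $\Cs$ is the only non-trivial category with conjugation which has the HNN property, has enough finite objects, and satisfies the Nullstellensatz. The equivalence can be chosen to identify $U$ with the unitary group functor.
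\end{theorem}

We keep Assumption~\ref{a:second}. Theorem~\ref{t:linear} presents the objects of $\A$ as $\mathrm{C}^*$-algebras which may carry further operations, and we have to exclude these. The plan is to show that each operation acts on matrices of every size, respects intertwiners, and is uniformly continuous independently of the size. This will force it to be a limit of $*$-polynomials.

From now on we regard $UA$ as a subgroup of $\Un\Phi A$. For $u\in(UA)^X$ we extend our notation by putting $w[u]=(\Phi u)(w)$ for all $w\in\Phi(X\cdot Z)$.

\begin{lemma}\label{l:commutant}
Let $u\in(UA)^X$. If $y\in\Phi A$ commutes with every $u_x$, then it commutes with $w[u]$ for every $w\in\Phi(X\cdot Z)$.
\end{lemma}
\begin{proof}
Since the $u_x$ are unitary, $y^*$ commutes with them too, so we may suppose $y$ self-adjoint. For real $t$, the element $g=e^{ity}$ lies in $UA$, and $\Ad_g\circ u=u$. Hence $g$ commutes with $w[u]$ for $w\in U(X\cdot Z)$. These $w$ span a dense subspace of $\Phi(X\cdot Z)$, and we conclude by differentiating at $t=0$.
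\end{proof}

A \emph{block} of size $n\geq1$ is a pair $(F,\pi)$, where $F$ is a finite object and $\pi\colon\Phi F\to M_n$ is a surjective $*$-homomorphism. As $\Phi$ preserves limits and each $\Phi F$ is a product of matrix algebras,
\begin{equation}\label{eq:blocks}
\text{the maps }w\mapsto\pi(w[u])\text{ are jointly injective on }\Phi(X\cdot Z),
\end{equation}
where $(F,\pi)$ ranges over blocks and $u$ over $(UF)^X$.

\begin{lemma}\label{l:sizes}
There are blocks of arbitrarily large size.
\end{lemma}
\begin{proof}
Take $n\geq2$, and $I^n\mono B$ and $g$ as in Lemma~\ref{l:divisible}. Conjugation by $g$ permutes cyclically the minimal projections of $\CC^n=\Phi(I^n)\subseteq\Phi B$. If $p$ is one of them, the elements $g^kpg^{-l}$, for $0\leq k,l<n$, span a copy of $M_n$. The standard polynomial identity of degree $2n-2$ holds in $M_k$ for $k<n$ and fails in $M_n$~\cite{AL}. If all blocks had size less than $n$, it would hold in each $\Phi(X\cdot Z)$ by~\eqref{eq:blocks}. This is impossible, since $\Phi B$ is a quotient of such an algebra.
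\end{proof}

\begin{lemma}\label{l:intertwine}
Let $(F,\pi)$ and $(F',\pi')$ be blocks of sizes $n$ and $n'$, and let $u\in(UF)^X$ and $u'\in(UF')^X$. If an $n\times n'$ matrix $V$ satisfies $\pi(u_x)V=V\pi'(u'_x)$ for all $x\in X$, then
\[
\pi(w[u])\,V=V\,\pi'(w[u'])\qquad\text{for all }w\in\Phi(X\cdot Z).
\]
\end{lemma}
\begin{proof}
Put $A=F\times F'$. In $\Phi A=\Phi F\times\Phi F'$, let $(e_{kl})$ and $(e'_{kl})$ be the matrix units of the two simple summands which $\pi$ and $\pi'$ identify with $M_n$ and $M_{n'}$. The unitaries $1-2e_{11}$ and $1-2e'_{11}$ are exponentials, so they lie in $UA$. Both have spectrum $\{1,-1\}$ in $\Phi A$, and hence also in $\A$, as $A$ is residually finite. They therefore define two monomorphisms $Z_{\{1,-1\}}\mono A$. The HNN property provides $A\mono B$ and $g\in UB$ such that $ge'_{11}g^*=e_{11}$ in $\Phi B\supseteq\Phi A$.

For an $n\times n'$ matrix $W$, set
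\[
\Theta(W)=\sum_{k,l}W_{kl}\,e_{k1}\,g\,e'_{1l}\in\Phi B.
\]
The linear map $\Theta$ is injective, since $e_{1k}\Theta(W)e'_{l1}=W_{kl}\,ge'_{11}$. For $a=(b,b')\in\Phi A$ we have
\[
a\,\Theta(W)=\Theta(\pi(b)W),\qquad\Theta(W)\,a=\Theta(W\pi'(b')).
\]
So $\Theta(V)$ commutes with each $(u_x,u'_x)$. By Lemma~\ref{l:commutant} it commutes with $(w[u],w[u'])$, and the injectivity of $\Theta$ gives the result.
\end{proof}

The final ingredient concerns matrices alone. For a set $X$, let $\mathcal{M}_X$ be the $\mathrm{C}^*$-algebra of bounded functions $w$ which assign to each $\sigma\in\mathrm{U}(n)^X$, for each $n\geq1$, a matrix $w(\sigma)\in M_n$. It contains the coordinate unitaries $z_x\colon\sigma\mapsto\sigma_x$.

\begin{proposition}\label{p:approx}
Suppose $w\in\mathcal{M}_X$ has the following properties:
\begin{enumerate}
\item if $\sigma_xV=V\tau_x$ for all $x$, then $w(\sigma)V=Vw(\tau)$;
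\item if $\omega$ is an ultrafilter on a set $J$, and $\sigma^j,\tau^j\in\mathrm{U}(n_j)^X$ satisfy $\lim_\omega\|\sigma^j_x-\tau^j_x\|=0$ for all $x$, then $\lim_\omega\|w(\sigma^j)-w(\tau^j)\|=0$.
\end{enumerate}
Then $w$ belongs to the $\mathrm{C}^*$-subalgebra generated by the $z_x$.
\end{proposition}
\begin{proof}
By item~1, $w$ respects direct sums and unitary conjugation. Suppose it is at distance $c>0$ from the subalgebra. We shall establish the following.
\begin{claim}
For every finite $X_0\subseteq X$ and $m\geq1$ there are $\sigma,\tau$ of the same size such that $\|\sigma_x-\tau_x\|\leq\pi/m$ for $x\in X_0$, while $\|w(\sigma)-w(\tau)\|\geq c$.
\end{claim}
This contradicts item~2, for any ultrafilter containing the tails of the directed set of pairs $(X_0,m)$.

To prove the claim, let $E_k\subseteq\mathcal{M}_X$ be the span of the words of length at most $k$ in the elements $z_x^{\pm1}$, for $x\in X_0$. The closed sets
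\[
N_\sigma=\{e\in E_m\mid\|w(\sigma)-e(\sigma)\|\leq c/2\}
\]
have empty intersection, and $N_{\sigma\oplus\tau}=N_\sigma\cap N_\tau$. As $E_m$ is finite-dimensional, evaluation at some direct sum $\sigma$ is injective on $E_m$, and for this $\sigma$ the set $N_\sigma$ is compact. Hence $N_\sigma=\emptyset$ for some $\sigma$, say of size $n$. By the Hahn--Banach theorem, there is a functional of norm $1$ on $M_n$ which vanishes on $E_m(\sigma)$ and has modulus at least $c/2$ at $w(\sigma)$. It has the form $a\mapsto\langle(a\otimes1)\xi,\eta\rangle$ for unit vectors $\xi,\eta\in\CC^n\otimes\CC^n$. Replacing $\sigma$ by $\sigma\otimes1$, we obtain
\[
\eta\perp E_m(\sigma)\xi,\qquad|\langle w(\sigma)\xi,\eta\rangle|\geq c/2.
\]

Let $Q_k$ be the orthogonal projection onto $E_k(\sigma)\xi$, and put $h=(Q_1+\dots+Q_m)/m$. Then $h\xi=\xi$ and $h\eta=0$. For $x\in X_0$ and $k\geq1$ we have $Q_{k-1}\leq\sigma_xQ_k\sigma_x^*\leq Q_{k+1}$. Summing over $k$,
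\[
Q_0-Q_m\leq m(\sigma_xh\sigma_x^*-h)\leq Q_{m+1}-Q_1,
\]
so $\|\sigma_xh\sigma_x^*-h\|\leq1/m$. Set $v=e^{i\pi h}$ and $\tau=v\sigma v^*$. For $x\in X_0$,
\[
\|\sigma_x-\tau_x\|=\|\sigma_xv\sigma_x^*-v\|\leq\pi\|\sigma_xh\sigma_x^*-h\|\leq\pi/m.
\]
Further, $w(\tau)=vw(\sigma)v^*$, while $v^*\xi=-\xi$ and $v^*\eta=\eta$. Thus $\langle w(\tau)\xi,\eta\rangle=-\langle w(\sigma)\xi,\eta\rangle$, and $\|w(\sigma)-w(\tau)\|\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:model}, the category $\Cs$ has the stated properties. Let $\A$ be another such category. In view of Theorem~\ref{t:linear}, to see that $\Phi$ is an equivalence we fix a set $X$ and show that $C^*(\mathbb{F}_X)\to\Phi(X\cdot Z)$ is invertible.

\smallskip
(i) \emph{We embed $\Phi(X\cdot Z)$ in $\mathcal{M}_X$.} Let $\sigma\in\mathrm{U}(n)^X$. By Lemma~\ref{l:sizes} there is a block $(F,\pi)$ of size $N\geq n$, and by Lemma~\ref{l:rf} there is $u\in(UF)^X$ with $\pi(u_x)=\sigma_x\oplus1$ for all $x$. Let $R\colon\CC^n\to\CC^N$ be the inclusion of the first summand, and for $w\in\Phi(X\cdot Z)$ put
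\[
\widehat w(\sigma)=R^*\pi(w[u])R.
\]
By Lemma~\ref{l:intertwine}, $RR^*$ commutes with $\pi(w[u])$, so $w\mapsto\widehat w(\sigma)$ is a $*$-homomorphism. Suppose $\sigma_xV=V\sigma'_x$ for all $x$, and make choices $F',\pi',u',R'$ for $\sigma'$. Lemma~\ref{l:intertwine}, applied to the matrix $RVR'^*$, gives
\begin{equation}\label{eq:hat}
\widehat w(\sigma)V=V\widehat w(\sigma').
\end{equation}
The case $V=1$ shows that $\widehat w(\sigma)$ does not depend on the choices. We have defined a $*$-homomorphism $\Phi(X\cdot Z)\to\mathcal{M}_X$ which sends the canonical unitaries to the $z_x$. It is injective by~\eqref{eq:blocks}.

\smallskip
(ii) \emph{Injectivity.} The composite $C^*(\mathbb{F}_X)\to\Phi(X\cdot Z)\to\mathcal{M}_X$ is the product of all finite-dimensional representations. It is injective by Choi's Theorem.

\smallskip
(iii) \emph{Surjectivity.} The image of $C^*(\mathbb{F}_X)$ is closed, and $U(X\cdot Z)$ has dense span in $\Phi(X\cdot Z)$. By~(i), it is enough to check that $\widehat w$ satisfies the hypotheses of Proposition~\ref{p:approx} for each $w\in U(X\cdot Z)$. The first is~\eqref{eq:hat}. For the second, take $\omega$, $\sigma^j$ and $\tau^j$ as in that hypothesis. For each $j$ choose one block $(F_j,\pi_j)$ of size at least $n_j$. Lift $\sigma^j\oplus1$ and $\tau^j\oplus1$ to families $u^j,v^j\in(UF_j)^X$ which equal $1$ on all the other simple summands of $\Phi F_j$. By~\eqref{eq:isometry},
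\[
|(u^j_x)^{-1}v^j_x|=\|\sigma^j_x-\tau^j_x\|.
\]
Lemma~\ref{l:ultra} shows that the two morphisms $X\cdot Z\to\prod_\omega F_j$ induced by $(u^j)$ and $(v^j)$ agree on the generators, and so are equal. In particular they agree at $w$. The same lemma now gives
\[
\lim_\omega\|\widehat w(\sigma^j)-\widehat w(\tau^j)\|\leq\lim_\omega|w[u^j]^{-1}w[v^j]|=0.
\]

\smallskip
Thus $\Phi$ is an equivalence. The natural homomorphism $\iota$ is the composite of the bijections $\Hom(Z,A)\to\Hom(C(\T),\Phi A)\cong\Un\Phi A$, so it identifies $U$ with the unitary group functor.
\end{proof}

Three of the hypotheses of Theorem~\ref{t:main} are easily seen to be indispensable. Each of the following satisfies all the others (see Example~\ref{ex:examples}):
\begin{itemize}
\item the category with one morphism, which is trivial;
\item Boolean algebras, and commutative $\mathrm{C}^*$-algebras, which lack the HNN property;
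\item groups, for which the Nullstellensatz fails.
\end{itemize}
We have not determined whether the remaining hypotheses are independent. In particular, we do not know whether residual finiteness of the copowers of $Z$ can be weakened to finiteness of $I$.

\begin{remark}
If $\A$ is as in Theorem~\ref{t:main}, then $\Spec$ is a dual equivalence between its commutative objects and $\KH$. The dual of the commutative part of $\A$ is therefore a well-pointed filtral pretopos in the sense of~\cite{MR}. The theorem also determines the category of possibly non-unital $\mathrm{C}^*$-algebras, since unitisation identifies it with the slice category $\A/I$.
\end{remark}

\end{document}
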